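# Non-adiabatic evolution of circular orbits around Kerr black holes, down to the transition to plunge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circular orbits in the Kerr metric (orbits of constant Boyer-Lindquist radius, with any inclination) are known to stay circular under radiation reaction in the adiabatic limit. We prove a corresponding theorem at finite mass ratio $\epsilon$, for any sufficiently regular back-reaction force. We construct quasi-circular inspirals whose free radial oscillation is of order $\eta^N$ if the force is $C^N$, and of order $\exp(-c/\eta)$ if it is analytic. Here $\eta\sim\epsilon\ell^{-5/2}$, and $\ell$ measures the distance to the last stable circular orbit. The estimates are uniform down to the transition to plunge, $\ell\sim\epsilon^{2/5}$. We also prove that these inspirals are nonlinearly stable, and find the eccentricity developed by an initially circular orbit.

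## I. Introduction

Radiation reaction preserves the circularity of orbits around a Schwarzschild black hole [1]. Kennefick and Ori [2] extended this to inclined orbits in Kerr, in the adiabatic approximation, provided that the radial and polar frequencies avoid the resonances $\omega_r=2n\omega_\theta$. For the absence of these resonances they relied on a numerical survey by Ryan [3]. Their conclusion was recovered from the adiabatic evolution law for the Carter constant [4], and has been extended to flux-driven inspirals of spinning bodies [5]. Linear adiabatic stability in the strong field has been worked out for equatorial orbits [1,6].

Less is known at finite mass ratio $\epsilon=\mu/M$. Reference [2] conjectured that the eccentricity generated at a given radius is of order $\epsilon$, and left open whether it could then be strongly amplified. The self-forced inclined inspirals of Lynch, van de Meent and Warburton [7] take zero eccentricity as an assumption, and those authors note that the question is subtle already at first post-adiabatic order. Models of the transition to plunge [8,9] rest on formal expansions. In post-Newtonian theory, radiation reaction is known to force a small osculating eccentricity, which must be distinguished from a free radial oscillation [10].

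Here we estimate solutions of the unaveraged, nonlinear equations of motion. We first exclude the resonances by an explicit inequality. We then construct a deformation of the family of circular geodesics which is preserved to every order allowed by the smoothness of the force, and with exponential accuracy if the force is analytic. Finally we derive the law obeyed by deviations from this family, with errors controlled down to the transition region. In particular, the eccentricity of an initially circular orbit is $O(\epsilon\ell^{-3/2})$, and this order is attained near the last stable orbit. Under our hypotheses on the force, this proves the conjecture of Ref. [2] and rules out the runaway amplification contemplated there.

The construction uses the standard iteration for slow manifolds, truncated in the manner of Neishtadt [11]; see also Refs. [12,13]. Those works concern equilibria of a fast system whose frequencies stay away from zero. Our unperturbed orbits are periodic, and their radial frequency vanishes at the end of the inspiral, so we derive the estimates from the beginning. The scale $\epsilon^{2/5}$ is that of Refs. [8,14]. The exponent $-1/4$ found below is the one expected from linearized adiabatic theory [1,6,14].

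Section II treats the geodesic frequencies. Section III states the hypotheses and identifies the small parameter. The quasi-circular orbits are constructed in Section IV. In Section V we prove the main result, Eq. (32), and draw its consequences. Section VI discusses its limitations.

## II. Circular Geodesics and the Absence of Resonance

In this section we show that $\omega_r<\omega_\theta$ on every stable or marginally stable circular geodesic. This inequality is commonly quoted (e.g. Ref. [15]). We prove it with an explicit gap, since both of our later arguments depend on it.

Set $M=1$, $|a|\le1$, $z=\cos\theta$, $\Delta=r^2-2r+a^2$ and $\Sigma=r^2+a^2z^2$, and let $r_+\ge1$ be the horizon radius. A prime denotes $d/d\lambda$, where $d\lambda=d\tau/\Sigma$. Write $P=(E,L,Q)$ for the constants of motion per unit mass, and put $v=r'$, $\gamma=1-E^2$ and $B=Q+L^2+a^2\gamma$. Then

$$
\begin{aligned}
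v^2=R(r,P)&\equiv[E(r^2+a^2)-aL]^2-\Delta[r^2+(L-aE)^2+Q]\\
&=-\gamma r^4+2r^3-Br^2+2[Q+(L-aE)^2]r-a^2Q,
\end{aligned}\tag{1}
$$

$$
z'^2=Z(z,P)\equiv Q-Bz^2+a^2\gamma z^4. \tag{2}
$$

Geodesics obey $v'=R_{,r}/2$ and $z''=Z_{,z}/2$.

Consider a radius $r_0>r_+$ at which $R=R_{,r}=0$ and $\omega_r^2\equiv-R_{,rr}/2\ge0$. The first line of Eq. (1) gives $R(r_+)\ge0$. If $\gamma\le0$, then $R_{,rrr}>0$ for $r>0$, so $R$ is strictly concave and hence negative on $(0,r_0)$. This is a contradiction, so $\gamma>0$. It follows that $Q=u_\theta^2+z^2(a^2\gamma+L^2/\sin^2\theta)\ge0$.

The signs of $R(r_+)$, $R_{,rr}(r_0)$ and $R(0)$ now give

$$
R=-\gamma(r-r_0)^2(r-r_3)(r-r_4),\qquad 0\le r_4\le r_+\le r_3\le r_0. \tag{3}
$$

Thus $\omega_r^2=\gamma(r_0-r_3)(r_0-r_4)$, while the coefficient of $r^2$ gives $B=\gamma[r_0^2+2r_0(r_3+r_4)+r_3r_4]$. Subtracting,

$$
B-\omega_r^2=3\gamma r_0(r_3+r_4)\ge3\gamma r_0r_+>2a^2\gamma. \tag{4}
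$$

In particular $B>2a^2\gamma$, so $Z$ decreases strictly from $Q$ to $-L^2$ as $z^2$ runs over $[0,1]$. As a function of $z^2$ it has one simple root $z_m^2$ there. The substitution $z=z_m\cos\vartheta$ gives

$$
\vartheta'^2=B-a^2\gamma z_m^2(1+\cos^2\vartheta)\ge B-2a^2\gamma .
$$

The polar frequency $\omega_\theta(P)$ is therefore analytic in $P$, and $\omega_\theta^2\ge B-2a^2\gamma$. Combining this with Eq. (4), we obtain our first result. *Every stable or marginally stable circular geodesic outside the horizon satisfies*

$$
\omega_\theta^2-\omega_r^2\ \ge\ (1-E^2)(3r_0r_+-2a^2)\ >\ 0. \tag{5}
$$

We also need the shape of the radial well for nearby values of $P$. By Eq. (3) and Rolle's theorem, the smallest root $r_5$ of the cubic $R_{,r}$ is simple. Hence

$$
R_{,r}=-4\gamma(r-r_5)\left[(r-r_c)^2-\delta\right], \tag{6}
$$

where $r_5$, $r_c$ and $\delta$ are analytic in $P$, and $r_c>r_5$. For $\delta\ge0$ define

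$$
\ell=\sqrt\delta,\qquad r_0(P)=r_c+\ell,\qquad \omega_r^2(P)=-\tfrac12R_{,rr}(r_0,P)=4\gamma(r_0-r_5)\,\ell. \tag{7}
$$

So $\ell$ is half the distance between the bottom of the well and the top of the barrier. It vanishes at the last stable circular orbit.

## III. The Need for Non-Adiabatic Corrections

We now bring the forced equations into a form that is regular for all inclinations and uniform as $\ell\to0$.

A *state* is a position and unit four-velocity, modulo translations in $t$ and $\varphi$. The normalization of $u$ determines $E$. A state therefore consists of $(r,v)$ and a covector $p$ on the sphere, modulo axial rotations. Since $|p|^2=B-a^2\gamma(1+z^2)>0$, the angular data are equivalent to $|p|$ and the unit vector $(z,z'/|p|,L/|p|)$. Hence $(P,z,z',r,v)$ embeds the five-dimensional manifold of states analytically, even on the axis.

Let $z_g(s)$ be the solution of $z''=Z_{,z}/2$ with initial data $(z,z')$, and replace $(z,z')$ by

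$$
\xi=\frac{\omega_\theta}{\pi}\int_0^{2\pi/\omega_\theta}\mathrm e^{-i\omega_\theta s}z_g(s)\,ds. \tag{8}
$$

On geodesics $\xi'=i\omega_\theta\xi$, and equatorial reflection sends $\xi$ to $-\xi$. For $Q>0$, $\xi$ equals $\mathrm e^{i\phi}$ times a function of $P$, where $\phi$ is the polar phase. This function is positive because $z$ and $\cos\phi$ have the same sign. Near $Q=0$, $\xi=z-iz'/\omega_\theta$ up to cubic terms. Thus $(P,\xi,r,v)$ also embeds the states analytically in $\mathbb R^7$. We write $b=(P,\xi)$, and $\partial_\phi$ for the generator of rotations of $\xi$.

As in Ref. [2], we treat the back-reaction as a force per unit mass,

$$
Du_\alpha/D\tau=\epsilon f_\alpha(x,u;\epsilon)+\epsilon\tilde f_\alpha, \tag{9}
$$

with both terms orthogonal to $u$. The first term is stationary, axisymmetric and reflection symmetric. It may contain conservative and dissipative parts of every order in $\epsilon$. This is the form used in the multiscale treatment of the self-force [16]. The second term is an arbitrary continuous remainder with $|\tilde f|\le\nu$. It may depend on the history of the orbit, and it may be zero.

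The term $f$ adds $\epsilon\Sigma f_\alpha\,\partial/\partial u_\alpha$ to the geodesic flow, so that

$$
P'=\epsilon G,\qquad \xi'=i\omega_\theta\xi+\epsilon\,\Xi,\qquad r'=v,\qquad v'=\tfrac12R_{,r}+\epsilon V. \tag{10}
$$

The remainder adds $O(\epsilon\nu)$ to $b'$ and $v'$; we restore it in Section V. We extend $G$, $\Xi$ and $V$ off the manifold of states by nearest-point projection. This preserves their regularity, and leaves $G$ and $V$ even in $\xi$. Angular brackets denote the average over $\phi$ at $r=r_0(P)$, $v=0$.

Differentiating $v^2=R$ gives $2vV=G\cdot R_{,P}$. At $v=0$ this is the identity of Ref. [2], which says that $G$ is tangent to the family of circular geodesics. We make two hypotheses.

**(H1)** There is an adiabatic reference inspiral: a curve of circular geodesics with $r_0>r_+$ and

$$
d\bar P/d\sigma=\langle G\rangle\big|_{\epsilon=0},\qquad 0\le\sigma\le\sigma_*, \tag{11}
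$$

along which $\delta>0$ for $\sigma<\sigma_*$. At $\sigma_*$, either (i) $\delta>0$, or (ii) $\delta=0$ and $d\delta/d\sigma<0$.

**(H2)** Near the states of this inspiral, $f$ converges in $C^1$ as $\epsilon\to0$. Uniformly in $\epsilon$, it is either bounded in $C^N$ for some $N\ge2$ (the *smooth case*), or holomorphic and bounded in a fixed complex neighborhood (the *analytic case*).

In case (ii) the inspiral ends at a last stable orbit, of radius $r_*$. Since $|\bar P(\sigma)-\bar P(\sigma_*)|=O(\ell^2)$, Eq. (7) gives $r_0-r_*=\ell+O(\ell^2)$ along it.

From now on $b$ lies in a small rotation-invariant neighborhood of the reference inspiral, with $\delta>0$. The letters $c$ and $C$ denote positive constants that may change from line to line. They, and the constants implied by $O$, are independent of $\epsilon$, $\nu$, $\ell$ and the initial data. We write $\asymp$ for two-sided bounds. Equations (5) and (7) give

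$$
\omega_r\asymp\ell^{1/2},\qquad 0<\alpha\equiv\omega_r/\omega_\theta\le1-c .
$$

Put $X=(r-r_0)/\ell$. Then, exactly,

$$
R(r_0,P)-R(r,P)=\omega_r^2\ell^2X^2(1+qX+q_2X^2), \tag{12}
$$

where $q=(4\gamma r_0-2)\ell/\omega_r^2$ and $q_2=\gamma\ell^2/\omega_r^2$. By Eq. (7), both are analytic in $(P,\ell)$ up to $\ell=0$. For small $X$ define

$$
\zeta=X\sqrt{1+qX+q_2X^2}-\frac{iv}{\omega_r\ell},\qquad e=\frac{\ell|\zeta|}{r_0}. \tag{13}
$$

On states, $\omega_r^2\ell^2|\zeta|^2=R(r_0,P)$. So $e$ is conserved on geodesics, and equals their usual eccentricity up to a factor $1+O(|\zeta|)$.

Let $m=\partial\,\mathrm{Re}\,\zeta/\partial X$, which is real and equals $1+q\,\mathrm{Re}\,\zeta+O(|\zeta|^2)$. Equations (10) give

$$
\zeta'=\omega_r\left[\,im\zeta+\eta\,g(b,\zeta)\right],\qquad \eta\equiv\frac{\epsilon}{\omega_r\ell^2}\asymp\epsilon\,\ell^{-5/2}, \tag{14}
$$

$$
\begin{aligned}
\mathrm{Re}\,g&=-m\ell\,G\cdot(\nabla r_0+X\nabla\ell)+\ell^2G\cdot(\partial_P\mathrm{Re}\,\zeta)_X,\\
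\mathrm{Im}\,g&=-\ell V/\omega_r-\ell^2\,(\mathrm{Im}\,\zeta)\,G\cdot\nabla\ln(\omega_r\ell).
\end{aligned}\tag{15}
$$

Here $\nabla$ is the gradient in $b$, and the last term of $\mathrm{Re}\,g$ is $O(X^2)$.

We weight each $b$-derivative by $\ell^2$. At a given $b$, let $\|h\|_j$ be the maximum of $\ell^{2k}|\nabla^kh|$ over $k\le j$ and over the circle $(P,\mathrm e^{i\phi}\xi)$. Because $\ell^2\nabla\ell^s=\tfrac s2\ell^s\nabla\delta$, weighted derivatives never lower a power of $\ell$. In particular $\|\eta\|_j\le C\eta$. For $|\zeta|\le c$, the functions $\alpha$, $m$, $g$ and $W\equiv(G,\Xi)$ have bounded weighted $b$-derivatives and ordinary $\zeta$-derivatives through total order $N$. For $\alpha$ and $m$ this holds to all orders.

In general $g(b,0)\ne0$, so the condition $\zeta=0$ is not preserved at finite $\epsilon$. It must be corrected by terms of order $\eta$.

## IV. Quasi-Circular Orbits to All Orders

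We seek a surface $\zeta=h(b)$ on which the radial motion is determined by the constants of motion and the polar phase, so that there is no free radial oscillation. By Eqs. (10) and (14), the surface is invariant if $\mathcal Lh=\mathcal F(h)$, where

$$
\mathcal L=\alpha^{-1}\partial_\phi-i,\qquad
\mathcal F(h)=i[m(b,h)-1]h+\eta\left[g(b,h)-\ell^2W(b,h)\cdot\nabla h\right]. \tag{16}
$$

Integration over one period gives

$$
(\mathcal L^{-1}u)(b)=\frac{i\alpha}{2\sin\pi\alpha}\int_0^{2\pi}\mathrm e^{i\alpha(\pi-\phi)}\,u(P,\mathrm e^{i\phi}\xi)\,d\phi. \tag{17}
$$

The kernel is analytic in $\alpha$ on $[0,1-c]$, including at $\alpha=0$. Hence $\mathcal L^{-1}$ is bounded in each norm $\|\cdot\|_j$, uniformly up to the last stable orbit.

Let $\eta$ be small and $j\le N-1$. If $\|h\|_{j+1}$ and $\|\tilde h\|_{j+1}$ are $O(\eta)$, then

$$
\|\mathcal F(h)-\mathcal F(\tilde h)\|_j\le C\eta\,\|h-\tilde h\|_{j+1}. \tag{18}
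$$

To see this, integrate the derivative of $\mathcal F$ along the segment from $\tilde h$ to $h$. The $\zeta$-derivative of $(m-1)\zeta$ vanishes at $\zeta=0$, so it is $O(\eta)$ on the segment. The other terms carry an explicit factor $\eta$ and involve at most $j+1$ derivatives of $g$, $W$, $h$ and $\tilde h$.

Define $h_0=0$, $h_{n+1}=\mathcal L^{-1}\mathcal F(h_n)$ and $k_n=h_{n+1}-h_n$. Then $h_1=\eta\,\mathcal L^{-1}g(\cdot,0)$, and

$$
\mathcal Lh_n-\mathcal F(h_n)=-\mathcal Lk_n,\qquad \mathcal Lk_{n+1}=\mathcal F(h_{n+1})-\mathcal F(h_n).
$$

In the smooth case $\|k_0\|_N\le C\eta$. Induction with Eq. (18) gives $\|k_n\|_{N-n}\le C\eta^{n+1}$ for $n\le N$, and $|\mathcal Lk_N|\le C\eta^{N+1}$. We take $h=h_N$.

In the analytic case, regard $\xi$, $\zeta$ and $h$ as pairs of real variables and complexify them. Fix a real point $b$, and let $\ell$ and $\eta$ denote their values there. Let $\mathcal U_s$ be the complex neighborhood of radius $sc\ell^2$ of the circle through $b$. It is rotation invariant. For small $c$, $\delta$ changes by only a small fraction on $\mathcal U_1$, so all the coefficients above are holomorphic there and obey the same bounds. The bound on $\mathcal L^{-1}$, and Eq. (18) with $j=0$, therefore hold on each $\mathcal U_s$.

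Cauchy's estimate gives $\|k_0\|_1\le C_1\eta$ on $\mathcal U_{1/2}$. Put $n_*=\lfloor c_1/\eta\rfloor$ and $s_n=\frac12-n/(4n_*)$. We claim that

$$
\|k_n\|_1\le C_12^{-n}\eta\quad\text{on }\mathcal U_{s_n},\qquad n\le n_*. \tag{19}
$$

Suppose this holds up to some $n<n_*$. Then $\|h_n\|_1$ and $\|h_{n+1}\|_1$ are at most $2C_1\eta$, so Eq. (18) gives

$$
|\mathcal Lk_{n+1}|+|k_{n+1}|\le C\eta\cdot C_12^{-n}\eta\quad\text{on }\mathcal U_{s_n}.
$$

By Cauchy's estimate, passing to $\|k_{n+1}\|_1$ on $\mathcal U_{s_{n+1}}$ costs a factor $Cn_*$. These constants do not depend on $n$ or $c_1$, and $n_*\eta\le c_1$. The induction therefore closes when $c_1$ is small.

The allowed number of steps decreases during the inspiral, so we truncate smoothly. Choose a smooth function $\Theta$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,\infty)$, and set

$$
h=\sum_{n\ge0}\Theta(n\eta/c_1)\,k_n. \tag{20}
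$$

The cutoff factors are uniformly bounded in $\|\cdot\|_1$. They commute with $\mathcal L$, since they depend only on $P$. At a given point let $n_0=\lfloor c_1/3\eta\rfloor$. Summing the preceding bounds over $n\ge n_0$ gives

$$
\|h-h_{n_0}\|_1+|\mathcal L(h-h_{n_0})|+|\mathcal Lk_{n_0}|\le C\eta\,2^{-n_0}.
$$

By Eq. (18), the same bound holds for $\mathcal Lh-\mathcal F(h)$.

Write $\Phi=\eta^N$ in the smooth case and $\Phi=\exp(-c/\eta)$ in the analytic case. We have shown the following. *Throughout the region $\eta\le c$ there is a $C^1$ function $h(b)$ with*

$$
\|h\|_1\le C\eta,\qquad |h-h_1|\le C\eta^2,\qquad |\mathcal Lh-\mathcal F(h)|\le C\eta\,\Phi. \tag{21}
$$

We define the *free amplitude* of a state by

$$
A=\ell|\chi|,\qquad \chi=\zeta-h(b),
$$

and call the state *quasi-circular* if $A=0$.

Such states exist. At a circular state $R_{,r}=v=0$, so varying $r$ or $v$ at fixed angular data leaves $b$ unchanged to first order. Hence $\zeta$ has full rank on the manifold of states there. Near any stable circular geodesic of the reference inspiral, the implicit function theorem then gives a three-dimensional family of quasi-circular states, within $O(\epsilon)$ of the circular ones.

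## V. Orbits with a Small Free Eccentricity

A small error in the invariance equation could still be amplified over the inspiral. We now determine the evolution of $A$, with the remainder $\tilde f$ included. We start near the geodesic $\bar P(0)$, with $\epsilon$ and $\nu$ small. Assume for the moment that $\eta$ and $|\zeta|$ stay below a small constant $c_2$ on $[0,\lambda]$. This assumption will be removed below.

We first control the drift of $P$. The operator

$$
\mathcal Tu=\frac1{2\pi}\int_0^{2\pi}(\phi-\pi)\,u(P,\mathrm e^{i\phi}\xi)\,d\phi
$$

satisfies $\partial_\phi\mathcal Tu=u-\langle u\rangle$. Put $\tilde P=P-\epsilon\,\omega_\theta^{-1}\mathcal TG(\cdot,0)$. Since $\nabla r_0=O(1/\ell)$ and $\epsilon/\ell=O(\eta)$,

$$
\tilde P'=\epsilon\left[\langle G\rangle(P)+O(|\zeta|+\eta+\nu)\right],\qquad \delta(\tilde P)=\ell^2[1+O(\eta)].
$$

On any stable segment $[0,\sigma_1]$, $\langle G\rangle$ is Lipschitz. Gronwall's inequality keeps $P(\lambda)$ as close as we wish to $\bar P(\epsilon\lambda)$ there, if $c_2$, $\epsilon$, $\nu$ and the initial error are small. In case (i) we take $\sigma_1=\sigma_*$ and stop.

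In case (ii), choose a ball about $\bar P(\sigma_*)$ in which $\langle G\rangle\cdot\nabla\delta\le-c$, and take $\sigma_1$ close to $\sigma_*$. Inside the ball $\delta(\tilde P)'\le-c\epsilon$. The remaining range of $\epsilon\lambda$ is thus at most a constant times the value of $\delta$ at $\sigma_1$. Since $P'=O(\epsilon)$, this is too short for $P$ to leave the ball.

In both cases the orbit stays in our neighborhood, $\epsilon\lambda\le C$, and

$$
\ell(\lambda_1)^2\ge c\left[\ell(\lambda)^2+\epsilon(\lambda-\lambda_1)\right],\qquad 0\le\lambda_1\le\lambda. \tag{22}
$$

For $\epsilon\lambda_1\ge\sigma_1$ this follows from the decrease of $\delta(\tilde P)$. For earlier $\lambda_1$ it holds because $\ell(\lambda_1)\ge c$. Integrating Eq. (22), we find for each fixed $s\neq0$

$$
\int_0^\lambda\epsilon\,\ell^{-2-s}\,d\lambda_1\le
\begin{cases}C\,\ell(\lambda)^{-s},&s>0,\\ C,&s<0.\end{cases} \tag{23}
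$$

Next we turn to $\chi$. Suppressing the argument $b$, Eqs. (14), (16) and (21) give

$$
\begin{aligned}
\chi'/\omega_r={}&im(\zeta)\chi+ih[m(\zeta)-m(h)]+\eta[g(\zeta)-g(h)]\\
&-\eta\ell^2[W(\zeta)-W(h)]\cdot\nabla h+O\big(\eta(\Phi+\nu)\big).
\end{aligned}\tag{24}
$$

The first term does not change $|\chi|$, because $m$ is real, so we keep it exactly and expand the others. The term containing $\nabla h$ is $O(\eta^2|\chi|)$. For $\psi=\omega_r^{1/2}\ell\chi$, which satisfies $|\psi|\asymp\ell^{5/4}|\chi|$, we obtain

$$
\psi'=i\omega_rm\psi+\frac{\epsilon}{\ell^2}\Big[p_1\psi+p_2\bar\psi+O\big((\eta+|\chi|)|\psi|\big)+O\big(\ell^{5/4}(\Phi+\nu)\big)\Big], \tag{25}
$$

$$
p_1=g_{,\zeta}+\frac{iq\,h_1}{2\eta}+\frac{\ell^2}{2}G\cdot\nabla\ln(\omega_r\ell^2),\qquad
p_2=g_{,\bar\zeta}+\frac{iq\,h_1}{2\eta}. \tag{26}
$$

These coefficients are evaluated at $\zeta=0$. They are even in $\xi$, and bounded in $\|\cdot\|_1$ because $N\ge2$.

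The integral of $\epsilon/\ell^2$ diverges logarithmically as $\ell\to0$, so we need the mean of $\mathrm{Re}\,p_1$ exactly. At $\zeta=0$ we have $\partial/\partial\,\mathrm{Re}\,\zeta=\ell\,\partial_r$ and $\partial/\partial\,\mathrm{Im}\,\zeta=-\omega_r\ell\,\partial_v$. Equation (15) then gives

$$
2\,\mathrm{Re}\,g_{,\zeta}=-q\ell\,G\cdot\nabla r_0+\ell^2\left[V_{,v}-G_{,r}\cdot\nabla r_0-G\cdot\nabla\ln(\omega_r\ell^2)\right].
$$

Averaging $\mathcal Lh_1=\eta g$ gives $i\langle h_1\rangle/\eta=-\langle g\rangle$, whose real part is $\ell\langle G\rangle\cdot\nabla r_0$. In the mean of Eq. (26), the terms containing $q$ therefore cancel, and so do the logarithmic terms. What remains is

$$
2\,\mathrm{Re}\langle p_1\rangle=\ell^2\,\Gamma,\qquad \Gamma\equiv\left\langle V_{,v}-G_{,r}\cdot\nabla r_0\right\rangle=O(1/\ell). \tag{27}
$$

By Eq. (23) with $s=-1$, $\int\epsilon|\Gamma|\,d\lambda\le C$ over the entire inspiral.

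To remove the oscillating terms, define

$$
y_1=\alpha\,\mathcal Tp_1,\qquad
y_2=\frac{i\alpha}{2\sin\pi\alpha}\int_0^{\pi}\mathrm e^{i\alpha(\pi-2\phi)}p_2(P,\mathrm e^{i\phi}\xi)\,d\phi .
$$

Then $\partial_\phi y_1=\alpha(p_1-\langle p_1\rangle)$. Since $p_2$ has period $\pi$, we also have $(\partial_\phi-2i\alpha)y_2=\alpha p_2$. Both functions are bounded in $\|\cdot\|_1$. This is the second use of Eq. (5), which here excludes parametric resonance. Set

$$
I=|\psi|^2-2\eta\,\mathrm{Re}\left(y_1|\psi|^2+y_2\bar\psi^2\right)=|\psi|^2[1+O(\eta)]. \tag{28}
$$

Differentiate, using Eq. (25) and $\omega_r\eta=\epsilon/\ell^2$. The terms in $p_2$ and $p_1-\langle p_1\rangle$ cancel. The slow drift of $\eta y_j$ contributes $O(\epsilon\ell^{-2}\eta I)$. Replacing $m$ by $1$ in the derivative of $\bar\psi^2$ costs $O(\epsilon\ell^{-2}(\eta+|\chi|)I)$. Thus

$$
I'=\epsilon\Gamma I+\frac{\epsilon}{\ell^2}\,O\Big((\eta+|\chi|)I+\ell^{5/4}(\Phi+\nu)I^{1/2}\Big).
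$$

The locally Lipschitz function $U=I^{1/2}\exp(-\frac\epsilon2\int_0^\lambda\Gamma\,d\lambda_1)$ therefore obeys, almost everywhere,

$$
|U'|\le C\frac{\epsilon}{\ell^2}\left[(\eta+|\chi|)U+\ell^{5/4}(\Phi+\nu)\right]. \tag{29}
$$

By Eq. (23), the last term integrates to at most $C(\ell^{5/4}\Phi+\nu)$. In the analytic case this uses $\exp(-c/\eta)\le C\eta\exp(-c/2\eta)$ and $\eta(\lambda_1)\le C\eta(\lambda)$, and it reduces the constant $c$ in $\Phi$. Let $J=\int_0^\lambda\epsilon\ell^{-2}(\eta+|\chi|)\,d\lambda_1$. As long as $J\le1$, Gronwall's inequality gives

$$
|U(\lambda)-U(0)|\le C\left[J\,U(0)+\ell^{5/4}\Phi+\nu\right], \tag{30}
$$

where $U(0)\asymp A_0\equiv A(0)$.

Equation (30) implies $|\chi|\le C[(A_0+\nu)\ell^{-5/4}+\eta]$. By Eqs. (21) and (23), $|\zeta|$ and $J$ obey the same bound. So $\eta$, $|\zeta|$ and $J$ are all at most $CK^{-5/4}$, provided $K\ge1$ and

$$
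\ell\ \ge\ \ell_{\min}\equiv K\max\left\{\epsilon^{2/5},\,(A_0+\nu)^{4/5}\right\}. \tag{31}
$$

For large $K$ this strictly improves the provisional assumptions $\eta,|\zeta|\le c_2$ and $J\le1$. By continuity they cannot fail before $\ell$ reaches $\ell_{\min}$. Inserting the bound on $J$ in Eq. (30), and using $|\psi|=\omega_r^{1/2}A$, we reach the main result.

*Assume (H1) and (H2), and fix a sufficiently large $K$. Let $\epsilon$, $\nu$ and the distance of the initial state from the circular geodesic $\bar P(0)$ be sufficiently small. Then the orbit stays near the reference inspiral until $\epsilon\lambda=\sigma_*$ in case (i), and until $\ell$ first falls to $\ell_{\min}$ in case (ii). Throughout that time,*

$$
A=A_0\left[\frac{\omega_r(0)}{\omega_r(\lambda)}\right]^{1/2}\exp\left(\frac\epsilon2\int_0^\lambda\Gamma\,d\lambda_1\right)\left[1+O\big(\eta+A_0\ell^{-5/4}\big)\right]+O\big(\ell\,\Phi+\nu\ell^{-1/4}\big). \tag{32}
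$$

*The exponential factor lies between two positive constants. Here $\Phi=\eta^N$ for a $C^N$ force, $\Phi=\exp(-c/\eta)$ for an analytic force, and $\eta\asymp\epsilon\ell^{-5/2}$.*

Three kinds of initial data are of interest.

**a) Quasi-circular data.** If $A_0=\nu=0$, then

$$
A\le C\ell\,(\epsilon\ell^{-5/2})^N\qquad\text{or}\qquad A\le C\ell\exp(-c\,\ell^{5/2}/\epsilon), \tag{33}
$$

in the smooth and analytic cases respectively. For a $C^\infty$ force, quasi-circular orbits thus remain quasi-circular to every post-adiabatic order.

There is also a formulation that does not mention $h$. In case (i), multiply $f$ by a smooth function of $\epsilon\lambda$ that vanishes near both ends of the inspiral. Adjoining $\epsilon\lambda$ to $P$ changes none of the smooth-case estimates, and $h=0$ wherever the force is off. An exactly circular geodesic is therefore carried, over a finite range of radii, into a geodesic of eccentricity $O(\epsilon^N)$.

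**b) Exactly circular data.** Suppose $e(0)=0$ and $\nu=O(\epsilon)$. Only the leading-order force then needs to be regular. We have $A_0=O(\epsilon)$, and Eq. (32) gives $|\chi|\le C\eta(\ell^{5/4}+\eta)$. Hence

$$
e\le C\epsilon\,\ell^{-3/2}\qquad\text{down to }\ell=K\epsilon^{2/5}. \tag{34}
$$

At fixed radius this is the bound conjectured in Ref. [2].

In case (ii) the bound is attained. Equation (17) gives $h_1=i\eta\langle g\rangle+O(\eta\alpha)$, and Eq. (15) gives $\langle g\rangle=-\ell\langle G\rangle\cdot\nabla r_0+O(\ell^{1/2})$. For small $\ell$, the first term is bounded away from zero by (H1). Therefore

$$
e=\frac{\epsilon\,|\langle G\rangle\cdot\nabla r_0|}{r_0\,\omega_r}\left[1+O(\eta+\ell^{1/2})\right]\asymp\epsilon\,\ell^{-3/2}. \tag{35}
$$

The orbit enters the transition region with $e\asymp\epsilon^{2/5}$. Its osculating amplitude is then a fixed fraction of the width of the well, so the exponent $2/5$ in Eq. (31) cannot be increased.

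**c) Slightly eccentric data.** For any small initial eccentricity $e_0$, we have $A_0\le C(e_0+\epsilon)$. Down to $\ell_{\min}$,

$$
e\le C\left[\epsilon\,\ell^{-3/2}+(e_0+\nu)\,\ell^{-1/4}\right]\le C\left[\epsilon^{2/5}+(e_0+\nu)^{4/5}\right]. \tag{36}
$$

This is nonlinear stability, with no relation required between $e_0$ and $\epsilon$.

Now set $\nu=0$, let $\epsilon\to0$, and then let the initial state tend to the geodesic $\bar P(0)$. Equation (32) becomes $d\ln(\omega_rA^2)/d\sigma=\Gamma$. Reference [2] measures non-circularity by $D=Q_{\rm circ}(E,L)-Q$, and leaves uncomputed the coefficient in $\dot D=S_2D$, where the dot is an averaged proper-time derivative. Since $R_{,Q}=-\Delta$, we have $\Delta(r_0)D=\omega_r^2A^2$ to leading order. Hence

$$
S_2=\frac{\epsilon}{\langle\Sigma\rangle}\left[\Gamma+\frac{d}{d\sigma}\ln\frac{\omega_r}{\Delta(r_0)}\right]. \tag{37}
$$

In case (ii), $d\ln\omega_r/d\sigma=\frac14\,d\ln\delta/d\sigma+O(1/\ell)$. As the reference inspiral approaches its final proper time $\tau_*$,

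$$
S_2\simeq-\frac{1}{4(\tau_*-\tau)},\qquad \frac{\dot e}{e}\simeq+\frac{1}{8(\tau_*-\tau)}, \tag{38}
$$

for every spin and inclination. So $S_2$ diverges, as Ref. [2] expected, but it diverges to $-\infty$. The eccentricity grows while $D$ decreases, because the well is flattening. The sign of $S_2$ alone does not decide whether eccentricity grows.

As a check on Eq. (27), take Newtonian orbits with the leading harmonic-gauge reaction force,

$$
\mathbf f=\tfrac85r^{-3}\left[\left(3u^2+\tfrac{17}{3r}\right)(\mathbf n\cdot\mathbf u)\,\mathbf n-\left(u^2+\tfrac3r\right)\mathbf u\right],
$$

where $\mathbf u$ is the velocity and $\mathbf n$ the radial unit vector. Then $V_{,v}=\frac{112}{15}r_0^{-2}$, $G_{,r}\cdot\nabla r_0=80\,r_0^{-2}$ and $d\ln r_0/d\sigma=-\frac{64}5r_0^{-2}$. Thus $\omega_rA^2\propto r_0^{17/3}$. With $\omega_r=r_0^{1/2}$ this gives $e\propto r_0^{19/12}$, which is Peters' law [17].

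## VI. Conclusion

We have proved that the persistence of circular orbits in Kerr holds beyond the adiabatic limit. Once the forced displacement $h$ is accounted for, the free radial oscillation generated by the inspiral is smaller than any power of the mass ratio for a $C^\infty$ force, and exponentially small for an analytic one. An oscillation present initially is multiplied by $\omega_r^{-1/2}$ and a bounded factor. The estimates hold at every inclination and extend to the onset of the transition to plunge. They depend on the frequency gap (5). In some non-Kerr spacetimes resonances do occur, and they excite eccentricity [18].

Two limitations should be kept in mind. First, the theorem concerns the equation of motion (9). We have not derived (H2) from the Einstein equations, and tail effects may limit the differentiability of the gravitational self-force. This is why we have treated finite $N$ and allowed a history-dependent remainder. Equations (34)–(36) need only a $C^2$ leading-order force, with $O(\epsilon^2)$ corrections of any kind. The transversal arrival at the last stable orbit in (H1)(ii) is also a hypothesis. It agrees with numerical inspirals [19], and is not needed on stable segments.

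Second, we have not evaluated the constants, and they need not be uniform as the last stable orbit approaches the horizon of an extremal hole. Nor have we computed $\Gamma$ in the strong field. Its sign does not affect the stability bound (36), but its value is needed to locate the radius at which the eccentricity of an inclined orbit begins to grow.
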